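\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb,amsthm,amsmath,amsfonts,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\capa}{cap}

\begin{document}

\begin{frontmatter}

\title{Optimal $W^{1,q}$ and $W^{2,q}$ estimates for the extremal solution of reaction-diffusion problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u^\star$ be the extremal solution of $-\Delta u=\lambda f(u)$ in a smooth bounded convex domain of $\R^n$, $n\geq 10$, where $f\in C^1(\R)$ is positive, increasing and superlinear. We prove that $\nabla u^\star$ is in weak $L^{2n/(n-2\sqrt{n-1}-2)}$ and that $D^2u^\star$ is in weak $L^{2n/(n-2\sqrt{n-1})}$. Both results are optimal for every $n\ge 10$. They follow from an interior estimate for semi-stable solutions whose constant depends only on the dimension.
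\end{abstract}

\end{frontmatter}

\section{Introduction}

Given a smooth bounded domain $\Omega\subset\R^n$ and $\lambda>0$, we study the problem
\begin{equation}\label{problem}
\left\{
\begin{array}{rcll}
-\Delta u&=&\lambda f(u)&\textrm{in }\Omega,\\
u&=&0&\textrm{on }\partial \Omega,
\end{array}
\right.
\end{equation}
under the assumption
\begin{equation}\label{hyp}
f\in C^1(\R)\textrm{ is positive and increasing,}\qquad \lim_{t\to+\infty}\frac{f(t)}{t}=+\infty .
\end{equation}
The function $f$ need not be convex.

Recall that a classical solution of $-\Delta u=f(u)$ in an open set is \textit{semi-stable} if
\begin{equation}\label{semi}
Q(\xi):=\int |\nabla \xi|^2-f'(u)\xi^2\,dx\geq 0
\end{equation}
for all Lipschitz functions $\xi$ with compact support in that set. There is $\lambda^\star\in(0,+\infty)$ such that \eqref{problem} has a minimal classical solution $u_\lambda$ for $\lambda<\lambda^\star$ and no classical solution for $\lambda>\lambda^\star$. The functions $u_\lambda$ are semi-stable (for the nonlinearity $\lambda f$). As $\lambda\uparrow\lambda^\star$ they increase to a weak solution $u^\star\in L^1(\Omega)$, the \textit{extremal solution}. We refer to \cite{CR75,BCMR96,Dupaigne} for these facts.

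The regularity of $u^\star$ was the subject of several questions of Brezis and V\'azquez~\cite{BV97}. Sanch\'on~\cite{Sanchon} proved that $u^\star\in W^{1,2\frac{n-1}{n-2}}_0(\Omega)$ if $n\ge3$, $\Omega$ is convex and \eqref{hyp} holds. We find the optimal exponent under the same hypotheses. Since $u^\star$ is then bounded for $n\leq 9$ by \cite{CFRS}, the question concerns $n\geq 10$. Set
$$
q_n:=\frac{2n}{n-2\sqrt{n-1}-2}\quad(n\geq7),\qquad 
r_n:=\frac{2n}{n-2\sqrt{n-1}}\quad(n\geq 3),
$$
and $\|v\|_{L^{q,\infty}(U)}:=\sup_{t>0}t\,|\{|v|>t\}\cap U|^{1/q}$.

\begin{theorem}\label{theorem}
Let $\Omega\subset\R^n$ be a smooth bounded domain, $n\geq 10$, and let $f$ satisfy \eqref{hyp}. Then $\nabla u^\star\in L^{q_n,\infty}_{\rm loc}(\Omega)$ and $D^2u^\star\in L^{r_n,\infty}_{\rm loc}(\Omega)$. When $\Omega$ is convex,
$$
\nabla u^\star\in L^{q_n,\infty}(\Omega)\qquad\textrm{and}\qquad D^2u^\star\in L^{r_n,\infty}(\Omega),
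$$
so that $u^\star\in W^{1,q}_0(\Omega)\cap W^{2,r}(\Omega)$ for all $1\le q<q_n$ and $1\le r<r_n$.

For every $n\geq 10$ there is an $f$ satisfying \eqref{hyp} whose extremal solution in the unit ball belongs neither to $W^{1,q_n}$ nor to $W^{2,r_n}$.
\end{theorem}

We deduce this from a local estimate, in which $\capa$ is the Newtonian capacity.

\begin{theorem}\label{local}
Let $n\geq 3$, let $f\in C^1(\R)$ be nonnegative and nondecreasing, and let $u\in C^2(B_1)$ be a semi-stable solution of $-\Delta u=f(u)$ in $B_1\subset\R^n$. Then, for all $t>0$,
\begin{equation}\label{capest}
\capa\big(\{f(u)>t\}\cap B_{1/2}\big)\leq C\left(\frac{\|u\|_{L^1(B_1)}}{t}\right)^{\kappa},
\qquad \kappa:=2\,\frac{\sqrt{n-1}+1}{\sqrt{n-1}-1}.
\end{equation}
Moreover, $\|D^2u\|_{L^{r_n,\infty}(B_{1/2})}\leq C\|u\|_{L^1(B_1)}$ and, if $n\geq 7$, also $\|\nabla u\|_{L^{q_n,\infty}(B_{1/2})}\leq C\|u\|_{L^1(B_1)}$. The constant $C$ depends only on $n$.
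\end{theorem}

The exponents $q_n$ and $r_n$ come from the radial theory of Cabr\'e and Capella~\cite{CC06} and Villegas~\cite{Villegas}. Without symmetry, Cabr\'e, Figalli, Ros-Oton and Serra~\cite{CFRS} proved H\"older estimates for $n\leq 9$, a $W^{1,2+\gamma}$ estimate for some dimensional $\gamma>0$, and almost optimal Morrey estimates for $n\geq10$. The endpoint Morrey estimates are due to Peng, Zhang and Zhou~\cite{PZZ}. Such estimates control the concentration at each single point, and they do not imply the optimal Lebesgue bounds. The best explicit exponent that we know in the literature for $n\geq 10$ is that of Huang, Zhou and Zou~\cite{HZZ}, who bound $\nabla u$ in $L^q_{\rm loc}$ for
$$
q=2+\frac{4}{n-2\sqrt{n-1}-2}
$$
without assuming that $f$ is monotone. For $n=10$ the exponents of \cite{Sanchon} and \cite{HZZ} are $9/4$ and $4$, while $q_{10}=10$. For large $n$ they exceed $2$ by about $2/n$ and $4/n$, while $q_n-2\sim4/\sqrt n$.

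The first ingredient of our proof is a sharp inequality of potential theory. By a \textit{smooth set} we mean a bounded open set $A\subset\R^n$ with smooth boundary, possibly disconnected. Its capacitary potential $p_A$ is the continuous function that equals $1$ on $\overline A$, is harmonic outside $\overline A$, and vanishes at infinity. On $\partial A$, its gradient is taken from outside. We write $P_A(x,z)$, with $x\in A$ and $z\in\partial A$, for the Poisson kernel of $A$.

\begin{proposition}\label{prop}
Let $A$ and $A'$ be smooth sets in $\R^n$, $n\geq3$. For every $z\in\partial A$,
\begin{equation}\label{key}
\frac{n}{n-2}\,|\nabla p_A(z)|\int_{A\cap A'}P_A(x,z)\,dx\leq p_{A'}(z)^{\frac{n}{n-2}} .
\end{equation}
\end{proposition}

Equality holds for concentric balls. We apply \eqref{key} to the superlevel sets of $f(u)$, which are also superlevel sets of $u$ because $f$ is monotone. It gives a pointwise lower bound for $f'(u)$ in terms of their capacitary potentials $p_t$.

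The second ingredient is a test function built from these potentials. For a radially decreasing solution, $\int_0^\infty p_t^{n/(n-2)}\,dt$ equals $n|\nabla u|/|x|$. Its product with $|x|^{1-\sqrt{n-1}}$, which is a power of the fundamental solution, is the test function that gives the sharp radial estimates. In the general case we replace the fundamental solution by the potential of the set to be estimated. We also modify the first factor by a projection onto a cone of monotone functions, which gives the right sign to the terms caused by the lack of symmetry.

\begin{remark}
(i) The convexity of $\Omega$ is used only to know that $u^\star$ is bounded near $\partial\Omega$. We do not prove estimates up to the boundary of a nonconvex domain.

(ii) The Hessian bound in Theorem~\ref{local} is false, for every exponent larger than $1$, if $f$ is only assumed to be nonnegative; see \cite[Theorem~1.3(iii)]{HZZ}.

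(iii) By the Sobolev and Morrey embeddings, Theorem~\ref{local} also bounds $u$ in $C^{1,1-n/r_n}$ for $3\leq n\leq 6$, in $C^{0,2-n/r_n}$ for $7\leq n\leq 9$, and in weak $L^{2n/(n-2\sqrt{n-1}-4)}$ for $n\geq 11$. The $L^p$ bounds on $u$ below this last exponent are announced in \cite{HZZ} for general nonlinearities.
\end{remark}

Section~\ref{section2} contains the proof of Proposition~\ref{prop}. In Section~\ref{section3} we combine it with \eqref{semi} to estimate capacities, and in Section~\ref{section4} we prove the two theorems.

\section{Geometric inequalities. Proof of Proposition~\ref{prop}}\label{section2}

From now on $n\geq 3$ and
$$
\alpha:=\frac{n}{n-2},\qquad \beta:=\alpha-1=\frac{2}{n-2}.
$$
For a smooth set $A$, let $\tau_A$ be its torsion function: $-\Delta\tau_A=1$ in $A$ and $\tau_A=0$ on $\partial A$. We begin with the case $A'=A$ of \eqref{key}. It is a product bound of the type introduced by Alt, Caffarelli and Friedman~\cite{ACF}. To get the sharp constant we use the two-point maximum principle with a reflection, a method surveyed in \cite{Andrews}.

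\begin{lemma}\label{product}
For every smooth set $A$ we have $\alpha|\nabla\tau_A|\,|\nabla p_A|\leq 1$ on $\partial A$.
\end{lemma}

\begin{proof}
Fix $\delta\in(0,1)$ and set
$$
T:=2n\tau_A-\delta\ \textrm{ in }A,\qquad S:=\big(\delta+(1-\delta)p_A\big)^{-\beta}-1\ \textrm{ in }\R^n\setminus A .
$$
Then $\Delta T=-2n$. The function $S$ is nonnegative and bounded, vanishes on $\partial A$, and satisfies $(1+S)\Delta S=\frac n2|\nabla S|^2$ outside $\overline A$. We claim that
$$
\Lambda:=\sup\left\{\frac{T(x)S(y)}{|x-y|^2}: x\in A,\ y\notin A\right\}\leq 1 .
$$

Suppose that $\Lambda>1$. Since $\{T\geq 0\}$ is a compact subset of $A$ and $S$ is bounded, $\Lambda$ is finite and is attained at a pair $(x,y)$ with $T(x)>0$ and $S(y)>0$. This pair is an interior maximum of
$$
\Phi(x,y):=\log T(x)+\log S(y)-\log|x-y|^2 .
$$
Let $d=|x-y|$ and write $S$ for $S(y)$. The first order conditions give $|\nabla\log T(x)|=|\nabla \log S(y)|=2/d$. Therefore
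$$
d^2\Delta\log T(x)=-\frac{2nS}{\Lambda}-4,\qquad 
d^2\Delta\log S(y)=\frac{2nS}{1+S}-4 .
$$
Take an orthonormal basis with $e_1=(y-x)/d$, and let $m=1+S$. We add the second derivatives of $\Phi$ in the directions $(-e_1,me_1)$ and $(e_i,me_i)$, $2\leq i\leq n$. After multiplying by $d^2$ we find
\begin{align*}
0&\geq -\frac{2nS}{\Lambda}-4+2nSm-4m^2+2(m+1)^2-2(n-1)(m-1)^2\\
&=-\frac{2nS}{\Lambda}+2nSm-2n(m-1)^2=2nS\Big(1-\frac1\Lambda\Big)>0 .
\end{align*}
This contradiction proves the claim.

Letting $\delta\to0$ we get $2n\,\tau_A(x)\,(p_A(y)^{-\beta}-1)\leq|x-y|^2$. Given $z\in\partial A$ with outer unit normal $e$, take $x=z-\rho e$ and $y=z+\rho e$, and let $\rho\downarrow0$. The result is $2n\beta|\nabla\tau_A(z)||\nabla p_A(z)|\leq 4$, and $n\beta/2=\alpha$.
\end{proof}

\begin{proof}[Proof of Proposition~{\rm\ref{prop}}]
Let $P(x):=|\nabla p_A(z)|P_A(x,z)$ for $x\in A$, and $P(x):=0$ otherwise. This function is nonnegative, continuous and subharmonic in $\R^n\setminus\{z\}$. Since $\int_AP_A(x,z)\,dx=|\nabla\tau_A(z)|$, Lemma~\ref{product} gives
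\begin{equation}\label{total}
\alpha\int_{\R^n}P\,dx\leq 1 .
\end{equation}
Write $p=p_{A'}$ and $s_0=p(z)$. By \eqref{total} we may assume that $A'\neq\emptyset$ and $s_0<1$. For $s_0<s<1$ define
$$
D_s:=\{p>s\},\qquad I(s):=\int_{D_s}P\,dx .
$$
By Sard's theorem, $D_s$ is a smooth set for a.e.\ $s$. Its closure does not contain $z$, and its capacitary potential is $\min\{1,p/s\}$. We bound $P$ in $D_s$ by the harmonic function with the same boundary values. Then we use Green's formula, Lemma~\ref{product} for $D_s$, and the coarea formula. This gives, for a.e.\ $s$,
$$
I(s)\leq\int_{\partial D_s}P\,|\nabla\tau_{D_s}|\,dS
\leq\frac{s}{\alpha}\int_{\partial D_s}\frac{P}{|\nabla p|}\,dS\leq-\frac s\alpha I'(s).
$$
As $I$ is nonincreasing, the singular part of its derivative is nonpositive. Hence $s^\alpha I(s)$ is nonincreasing in $(s_0,1)$, and by \eqref{total} it is at most $s_0^\alpha/\alpha$. Since $A'\subset D_s$, we obtain \eqref{key} as $s\uparrow1$.
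\end{proof}

Taking for $A'$ a ball that shrinks to a point $x\in A$, we deduce that
\begin{equation}\label{kernel}
|\nabla p_A(z)|\,P_A(x,z)\leq C|x-z|^{-n}.
\end{equation}
Here and below, $C$ and $c$ are positive constants depending only on $n$.

\section{Capacity estimates for semi-stable solutions}\label{section3}

In this section $f\in C^\infty(\R)$ is nonnegative and nondecreasing, $u\in C^\infty(\overline{B}_8)$ is a semi-stable solution of $-\Delta u=f(u)$ in $B_8$, and $L:=\|u\|_{L^1(B_8)}>0$. We set
$$
b:=\sqrt{n-1},\qquad \theta:=\frac{2}{b+1}\in(0,1),\qquad\textrm{so that}\quad \kappa=\frac{2}{1-\theta},\quad \kappa\alpha=r_n .
$$
The quantity to be estimated is
$$
\cN(U):=\sup_{t>0}\,t^\kappa\capa\big(\{f(u)>t\}\cap U\big),
$$
which is monotone and subadditive in the open set $U$. The capacity of a compact set is normalized to be the total mass of $-\Delta p$, where $p$ is its equilibrium potential.

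We use one result from \cite[Theorem~1.2]{CFRS}: \textit{a semi-stable solution $v\in C^2(B_1)$ of an equation with a nonnegative, locally Lipschitz nonlinearity satisfies}
\begin{equation}\label{energy}
\|\nabla v\|_{L^2(B_{1/2})}\leq C\|v\|_{L^1(B_1)} .
\end{equation}

\begin{lemma}\label{basic}
Given $y$, let $\bar u_R$ be the average of $u$ in $B_R(y)$, and let $\omega(R):=\fint_{B_R(y)}|u-\bar u_R|\,dx$. If $B_{2R}(y)\subset B_8$, then
$$
\fint_{B_R(y)}\Big(R|\nabla u|+R^2f(u)+R^3|\nabla (f(u))|\Big)\,dx\leq C\omega(2R).
$$
\end{lemma}

\begin{proof}
We may assume that $y=0$, $R=1$ and $\bar u_2=0$. By \eqref{energy} and a covering, $\|\nabla u\|_{L^2(B_{3/2})}\leq C\omega(2)$. Let $0\le\zeta\in C^\infty_c(B_{3/2})$ equal $1$ in $B_1$. The identity $\int f(u)\zeta=\int\nabla u\cdot\nabla\zeta$ bounds the second term.

The derivatives $u_i$ solve the linearized equation, and so
$$
Q(|\nabla u|\zeta)\leq\sum_iQ(u_i\zeta)=\int|\nabla u|^2|\nabla\zeta|^2\,dx .
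$$
Also $Q(\zeta)\leq C$, because $f'\geq0$. The Cauchy--Schwarz inequality for the nonnegative form $Q$ now gives
\[
\int f'(u)|\nabla u|\zeta^2\,dx=-\int|\nabla u|\,\zeta\Delta\zeta\,dx-Q(|\nabla u|\zeta,\zeta)\leq C\omega(2).\qedhere
\]
\end{proof}

Fix $\chi\in C^\infty_c(B_4)$ with $0\leq\chi\leq1$ and $\chi=1$ in $B_3$. Let $\varphi:=\chi f(u)$ and $A_t:=\{\varphi>t\}$. Almost every $t>0$ is a regular value of $\varphi$. For such $t$ the set $A_t$ is smooth and we write $p_t:=p_{A_t}$, with $p_t=0$ if $A_t$ is empty. For a constant $K>0$ and $s\geq0$ define
$$
h(x,s):=K+\int_0^\infty\min\{1,e^sp_t(x)\}^\alpha\,dt,\qquad g(x,s):=e^{-(1-\theta)s}h(x,s).
$$
The function $h$ is continuous, it is nondecreasing and uniformly Lipschitz in $s$, and $\varphi\leq h\leq K+\max\varphi$. On $[0,\infty)$ we consider the finite measure
$$
d\nu:=\delta_0+\beta e^{-\theta s}\,ds,
$$
where $\delta_0$ is the unit mass at $0$. In the next lemma $\partial_s$ is the right derivative.

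\begin{lemma}\label{linear}
One can choose $K=CL$ so that, for every $s\geq 0$ and every $Y\in\R^n$,
\begin{multline}\label{pde}
\Delta\int_{[0,s]}g(\cdot,\sigma)\,d\nu(\sigma)+f'(u)\,g(\cdot,0)\\
\geq\beta e^{-\theta s}\Big(2Y\cdot\nabla g-|Y|^2\big(\partial_sg+(1-\theta)g\big)\Big)(\cdot,s)
\end{multline}
in the sense of distributions in $B_1$.
\end{lemma}

\begin{proof}
Let $t>0$ be a regular value of $\varphi$ and let $z\in\partial A_t\cap B_1$. Then $f'(u(z))>0$. Since $f$ is nondecreasing, $A_t\cap B_3=\{u>u(z)\}\cap B_3$. Take $\zeta\in C_c^\infty(B_3)$ with $0\leq\zeta\leq1$ and $\zeta=1$ in $B_2$. The function $v:=\zeta\,(u-u(z))$ vanishes on $\partial A_t$. Since $u$ is superharmonic, $u(z)\geq-CL$. Hence
$$
-\Delta v\leq\varphi+C\big(|\nabla u|+|u|+L\big)\mathbf 1_{B_3\setminus B_2}\quad\textrm{in }A_t .
$$
The last term has integral at most $CL$, by Lemma~\ref{basic}. Now
$$
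|\nabla u(z)|=\int_{A_t}P_{A_t}(x,z)(-\Delta v)\,dx\qquad\textrm{and}\qquad\varphi=\int_0^\infty\mathbf 1_{A_{t'}}\,dt' .
$$
Thus \eqref{key} and \eqref{kernel} give
$$
\alpha|\nabla u(z)|\,|\nabla p_t(z)|\leq\int_0^\infty p_{t'}(z)^\alpha\,dt'+CL=h(z,0),
$$
where the last equality fixes $K$. The measure $\mu_t:=-\Delta p_t$ equals $|\nabla p_t|\,dS$ on $\partial A_t$, and $|\nabla\varphi|=f'(u)|\nabla u|$ in $B_1$. By the coarea formula,
\begin{equation}\label{lower}
\alpha\int_0^\infty\mu_t\,dt\leq f'(u)\,h(\cdot,0)\quad\textrm{as measures in }B_1 .
\end{equation}

Next let $m_t(x,s):=\min\{1,e^sp_t(x)\}^\alpha$ and, for $0\le p\leq1$,
$$
\psi_s(p):=p^\alpha+\beta\int_0^se^{-\sigma}\min\{1,e^\sigma p\}^\alpha\,d\sigma .
$$
Up to a function of $s$ alone, $\int_{[0,s]}g\,d\nu$ equals $\int_0^\infty\psi_s(p_t)\,dt$. A direct computation gives $\psi_s'(p)=\alpha\min\{1,e^sp\}^\beta$. Therefore
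\begin{align*}
\Delta\big(\psi_s(p_t)\big)+\alpha\mu_t
&=\alpha\beta e^{-s}(e^sp_t)^\alpha\,|\nabla\log p_t|^2\,\mathbf 1_{\{e^sp_t<1\}}\\
&\geq\beta e^{-s}\big(2Y\cdot\nabla m_t-|Y|^2\partial_sm_t\big),
\end{align*}
because $|X|^2\geq 2Y\cdot X-|Y|^2$ for all $X\in\R^n$. Integrating in $t\in(0,\max\varphi)$ and using \eqref{lower}, we obtain \eqref{pde}.
\end{proof}

By summing \eqref{pde} over $s$ with nonnegative weights, we can estimate $\int k\,\Delta g\,d\nu$ whenever $k\geq0$ is nonincreasing in $s$. We would like to take $k=g$, but $g$ need not be monotone. We therefore use its \textit{isotonic regression}, a classical tool in statistics (see \cite{RWD}).

Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ be the scalar product and the norm of $L^2(\nu)$. Let $\Pi$ be the projection onto the closed convex cone of nonincreasing functions. As for any such cone:
\begin{enumerate}
\item[(P1)] $\|\Pi g_1-\Pi g_2\|^2\leq\langle g_1-g_2,\Pi g_1-\Pi g_2\rangle$, and $g\mapsto\frac12\|\Pi g\|^2$ is of class $C^1$ with gradient $\Pi g$.
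\end{enumerate}
On bounded continuous functions, $\Pi$ has two more properties:
\begin{enumerate}
\item[(P2)] $\Pi$ preserves order and commutes with the addition of constants. In particular, it does not increase distances in the supremum norm.
\item[(P3)] $\Pi g$ is continuous, and it is locally constant on $\{\Pi g\neq g\}$. In particular, its Lipschitz constant is at most that of $g$.
\end{enumerate}
Let us recall why. Regard $g$ as a function of $y=\nu([0,s])\in[1,1+\beta/\theta)$, and extend it as a constant to $y\in[0,1]$. Let $U$ be its primitive and $\widehat U$ the least concave majorant of $U$. Then $\widehat U$ is locally affine where $\widehat U>U$, and it is tangent to $U$ at interior contact points. Hence it is $C^1$, and it is affine on $[0,1]$. Integration by parts shows that $\int(g-\widehat U')\,l\,dy\leq0$ for every bounded nonincreasing $l$, with equality for $l=\widehat U'$. Thus $\Pi g=\widehat U'$, which gives (P3). Property (P2) follows from the formula $\widehat U'(y)=\inf_{y_1<y}\sup_{y_2>y}\fint_{y_1}^{y_2}g$.

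\begin{lemma}\label{main}
Let $\gamma:=\min\{1-\theta,1/2\}$. Then
$$
\cN(B_{1/4})^{1/\kappa}\leq CL+C\int_0^\infty\capa\big(\{f(u)>t\}\cap B_4\big)^\gamma\,dt .
$$
\end{lemma}

\begin{proof}
\textit{Step 1: the test function.} For $0<\varepsilon<1/8$, a superscript $\varepsilon$ denotes mollification in $x$ at scale $\varepsilon$. Inequality \eqref{pde} is linear in $g$, and $f'(u)$ is smooth. Hence $g^\varepsilon$ satisfies \eqref{pde} at every $x\in B_{7/8}$, for all $s$ and $Y$, with $f'(u)$ replaced by $V:=f'(u)+o_\varepsilon$. Here $o_\varepsilon\geq0$ is a constant that tends to $0$ with $\varepsilon$. Define
$$
k(x,\cdot):=\Pi g^\varepsilon(x,\cdot),\qquad a(x):=k(x,0),\qquad E(x):=\frac\beta2\int_0^\infty e^{-\theta s}k(x,s)^2\,ds .
$$
By (P2) and (P3), $k$ is Lipschitz in $(x,s)$. Comparing $g^\varepsilon$ with multiples of the decreasing function $e^{-(1-\theta)s}$, we get from (P2) that
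$$
e^{-(1-\theta)s}g^\varepsilon(x,0)\leq k(x,s)\leq e^{-(1-\theta)s}(K+\max\varphi).
$$
Moreover, $\min\{1,y\}^\alpha\leq y^{1-\theta}$ for $y\geq 0$, and so $g\leq H$, where
$$
H(x):=K+\int_0^\infty p_t(x)^{1-\theta}\,dt .
$$
Therefore $k\leq H^\varepsilon$. It follows that
\begin{equation}\label{bounds}
g^\varepsilon(\cdot,0)\leq a\leq K+\max\varphi,\qquad c\,(\varphi^\varepsilon)^2\leq E\leq C(H^\varepsilon)^2 .
\end{equation}

\textit{Step 2: a differential inequality.} We have $\frac12a^2+E=\frac12\|k\|^2$. By (P1), the gradient of this function is $\langle k,\nabla g^\varepsilon\rangle$, which is Lipschitz. Applying the inequality in (P1) to difference quotients, we find for a.e.\ $x\in B_{7/8}$ that
\begin{equation}\label{lap}
\Delta\Big(\frac{a^2}{2}+E\Big)\geq|\nabla a|^2+\beta\int_0^\infty e^{-\theta s}|\nabla k|^2\,ds+\langle k,\Delta g^\varepsilon\rangle .
\end{equation}
Since $k\to0$ as $s\to\infty$, Fubini's theorem gives
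$$
\langle k,\Delta g^\varepsilon\rangle=\int_0^\infty(-\partial_sk)\,\Big(\Delta\int_{[0,s]}g^\varepsilon\,d\nu\Big)\,ds .
$$
The weight $-\partial_sk$ is nonnegative and has integral $a$. By (P3), it vanishes outside the set $\{k=g^\varepsilon\}$. At almost every point $(x,s)$ of this set, $k$ and $g^\varepsilon$ have the same first derivatives. Write $\ell:=\partial_sk+(1-\theta)k$. Then \eqref{pde} and \eqref{bounds} give, for a.e.\ $x$ and every $Y$,
$$
\langle k,\Delta g^\varepsilon\rangle\geq-Va^2+\beta\int_0^\infty e^{-\theta s}(-\partial_sk)\big(2Y\cdot\nabla k-\ell|Y|^2\big)\,ds .
$$
In \eqref{lap} we also use $|\nabla k|^2\geq\ell\,(2Y\cdot\nabla k-\ell|Y|^2)$. Observe that $\ell-\partial_sk=(1-\theta)k$, and that
$$
\beta\int_0^\infty e^{-\theta s}k\nabla k\,ds=\nabla E,\qquad 
\beta\int_0^\infty e^{-\theta s}k\ell\,ds=(2-\theta)E-\frac\beta2a^2 .
$$
We conclude that, for a.e.\ $x\in B_{7/8}$ and every $Y$,
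\begin{multline}\label{diff}
\Delta\Big(\frac{a^2}{2}+E\Big)+Va^2\\
\geq|\nabla a|^2+(1-\theta)\Big[2Y\cdot\nabla E-\Big((2-\theta)E-\frac\beta2a^2\Big)|Y|^2\Big].
\end{multline}

Let $0\leq\eta\in C^\infty_c(B_{3/4})$. Where $\eta>0$ we choose $Y=(b+1)\nabla\eta/\eta$. The constants satisfy
$$
(1-\theta)(b+1)=b-1,\qquad(2-\theta)(b+1)=2b,\qquad\frac\beta2(b^2-1)=1 .
$$
Hence the right-hand side of \eqref{diff}, multiplied by $\eta^2$, equals
$$
\eta^2|\nabla a|^2+a^2|\nabla\eta|^2+2(b-1)\eta\nabla\eta\cdot\nabla E-2b(b-1)E|\nabla\eta|^2 .
$$
Integrating by parts and using \eqref{semi}, we arrive at
\begin{equation}\label{weighted}
0\leq Q(a\eta)\leq2b\int E\,\big(\eta\Delta\eta+b|\nabla\eta|^2\big)\,dx+o_\varepsilon\int a^2\eta^2\,dx .
\end{equation}

\textit{Step 3: the choice of $\eta$.} Let $F$ be a compact subset of $\{f(u)>t\}\cap B_{1/4}$ with positive capacity. Mollifying its equilibrium potential, we get a smooth Newtonian potential $G$ with $0<G\leq1$. Its density $-\Delta G\geq0$ has mass $\capa(F)$ and is supported in $\{f(u)>t\}\cap B_{1/4}$. Take
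$$
\eta=\zeta\,G^{1/(b+1)},
$$
where $0\le\zeta\in C^\infty_c(B_{3/4})$ equals $1$ in $B_{1/2}$. In $B_{1/2}$ we have
$$
\eta\Delta\eta+b|\nabla\eta|^2=\frac{G^{\theta-1}\Delta G}{b+1}\leq\frac{\Delta G}{b+1}.
$$
In $B_{3/4}\setminus B_{1/2}$ the function $G$ is harmonic and comparable to $\capa(F)$, and $|\nabla G|\leq CG$. There $\eta\Delta\eta+b|\nabla\eta|^2\leq C\capa(F)^\theta$. We insert these bounds and \eqref{bounds} in \eqref{weighted}, and let $\varepsilon\to0$. The result is
$$
t^2\capa(F)\leq C\capa(F)^\theta\int_{B_1}H^2\,dx .
$$
Taking the supremum over $F$ and $t$ gives $\cN(B_{1/4})^{1/\kappa}\leq C\|H\|_{L^2(B_1)}$.

Finally, $p_t\leq1$ and $\int_{B_1}p_t\,dx\leq C\capa(A_t)$. Since $\gamma\le 1-\theta$ and $2\gamma\leq1$, H\"older's inequality yields $\|p_t^{1-\theta}\|_{L^2(B_1)}\leq C\capa(A_t)^\gamma$. As $A_t\subset\{f(u)>t\}\cap B_4$, the lemma follows from Minkowski's inequality.
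\end{proof}

To absorb the integral in Lemma~\ref{main} we need some decay of the capacities, uniformly in $f$. Any rate is enough. The proof is based on a quadratic growth estimate, as in the theory of the obstacle problem.

\begin{lemma}\label{log}
There is $C_0$, depending only on $n$, such that
$$
\capa\big(\{f(u)>t\}\cap B_4\big)\leq\frac{C}{\log\big(t/(C_0L)\big)}\qquad\textrm{for all }t>C_0L .
$$
\end{lemma}

\begin{proof}
We will show that, if $y\in B_4$ and $f(u(y))>C_0L$, then
\begin{equation}\label{kato}
\int_{B_1(y)}\frac{f'(u(x))}{|x-y|^{n-2}}\,dx\geq c\log\frac{f(u(y))}{C_0L}.
\end{equation}
This implies the lemma. Indeed, $\int_{B_5}f'(u)\,dx\leq C$ by \eqref{semi}, and the set where the Newtonian potential of a nonnegative measure of mass $M$ exceeds $T$ has capacity at most $CM/T$.

In the rest of the proof all balls are centered at $y$, and $\bar u_R$ and $\omega(R)$ are as in Lemma~\ref{basic}. We use freely that $\omega(\rho)\leq2(R/\rho)^n\omega(R)$ for $\rho\leq R$. Let $\sigma\in(0,1/2)$ be a small dimensional constant. Until it is fixed, the constants $C$ do not depend on it.

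Consider a regular value $m<u(y)$ of $u$ with $f(m)\geq C_0L$. By Lemma~\ref{basic},
\begin{equation}\label{mass}
\fint_{B_R}f(u)\,dx\leq CL\quad\textrm{for }1/2\leq R\leq1 .
\end{equation}
If $C_0\geq1$ is large in terms of $\sigma$, the density of $\{u>m\}$ in these balls is less than $\sigma$. In small balls it equals $1$. Let $r\in(0,1/2)$ be the largest radius below $1$ for which this density equals $\sigma$. We claim that
\begin{equation}\label{quadratic}
\fint_{B_{2r}}|u-m|\,dx\leq C(\sigma)\,r^2f(m).
\end{equation}

Let $r\leq R\leq1$. The functions $v=(u-m)^+$ and $v=(f(u)-f(m))^+$ vanish outside $\{u>m\}$. By the H\"older and Sobolev--Poincar\'e inequalities, they satisfy $\fint_{B_R}v\leq C\sigma^{1/n}R\fint_{B_R}|\nabla v|$. Lemma~\ref{basic} then gives
\begin{equation}\label{small}
\fint_{B_R}(u-m)^+\,dx+R^2\fint_{B_R}f(u)\,dx\leq R^2f(m)+C\sigma^{1/n}\omega(2R).
\end{equation}
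In $B_R$, the function $u$ is the sum of a harmonic function and the Newtonian potential of $f(u)\mathbf 1_{B_R}$. Hence, for $0<\vartheta\leq1/4$,
$$
\omega(2\vartheta R)\leq C\vartheta\,\omega(2R)+C\vartheta^{-n}R^2\fint_{B_R}f(u)\,dx .
$$
We choose $\vartheta$ with $C\vartheta\leq\vartheta^{1/2}/4$. For all small $\sigma$, \eqref{small} then gives $\omega(2\vartheta R)\leq\frac12\vartheta^{1/2}\omega(2R)+CR^2f(m)$. By iteration,
\begin{equation}\label{decay}
\omega(\rho)\leq C(\rho/R)^{1/2}\big(\omega(R)+R^2f(m)\big)\quad\textrm{for }r\leq\rho\leq R\leq2 .
\end{equation}
Both $\{u>m\}$ and $\{u\leq m\}$ have density at least $\sigma$ in $B_r$, so $|m-\bar u_r|\leq\omega(r)/\sigma$. We also have
\begin{gather*}
\bar u_r-\bar u_R\leq\int_r^R\rho\fint_{B_\rho}f(u)\,dx\,d\rho,\\
\omega(R)\leq2\fint_{B_R}|u-m|\,dx=2(m-\bar u_R)+4\fint_{B_R}(u-m)^+\,dx .
\end{gather*}
Together with \eqref{small} and \eqref{decay}, these three facts give
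$$
\omega(R)\leq C\Big(\sigma^{1/n}+\frac{(r/R)^{1/2}}{\sigma}\Big)\omega(2R)+\frac C\sigma R^2f(m)\quad\textrm{for }r\leq R\leq1 .
$$
We now fix $\sigma$, and then $\Lambda\geq2$, so that the coefficient of $\omega(2R)$ is at most $1/8$ for $R\geq\Lambda r$. This also fixes $C_0$. Since $\omega(R)\leq CL\leq Cf(m)$ for $1\leq R\leq2$, iteration gives $\omega(R)\leq CR^2f(m)$ for $\min\{\Lambda r,1\}\leq R\leq2$. Thus $\omega(r)+\omega(2r)\leq Cr^2f(m)$, and \eqref{quadratic} follows from the bound on $|m-\bar u_r|$.

Let $\Sigma:=\{u=m\}\cap B_r$. The measure $\Delta(m-u)^+$ dominates $|\nabla u|\,dS$ restricted to $\{u=m\}$. Testing it with a cutoff function and using \eqref{quadratic}, we get $\int_\Sigma|\nabla u|\,dS\leq Cr^nf(m)$. The area of $\Sigma$ is at least $cr^{n-1}$, by the relative isoperimetric inequality. By the Cauchy--Schwarz inequality,
$$
\int_\Sigma\frac{dS}{|x-y|^{n-2}|\nabla u|}\geq r^{2-n}\,\frac{c\,r^{2n-2}}{r^nf(m)}=\frac{c}{f(m)}.
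$$
We multiply by $f'(m)$ and integrate over $\{m<u(y):f(m)\geq C_0L\}$. Since $\inf f<C_0L$ by \eqref{mass}, the coarea formula gives \eqref{kato}.
\end{proof}

\section{Proof of Theorems~\ref{theorem} and \ref{local}}\label{section4}

\begin{proof}[Proof of Theorem~{\rm\ref{local}}]
Consider first the setting of Section~\ref{section3}, and let $\delta\in(0,1)$. By Lemma~\ref{log}, there is $C_\delta$, depending only on $n$ and $\delta$, such that
$$
\capa\big(\{f(u)>t\}\cap B_4\big)\leq\min\{\delta,\cN(B_4)t^{-\kappa}\}\quad\textrm{for }t\geq C_\delta L .
$$
Since $\gamma\kappa=\min\{2,1/(1-\theta)\}>1$, Lemma~\ref{main} gives
$$
\cN(B_{1/4})^{1/\kappa}\leq C(1+C_\delta)L+C\delta^{\gamma-1/\kappa}\cN(B_4)^{1/\kappa}.
$$
After renaming $\delta$ and $C_\delta$, we have, for every $\delta>0$,
\begin{equation}\label{absorb}
\cN(B_{1/4})\leq\delta\,\cN(B_4)+C_\delta\|u\|_{L^1(B_8)}^\kappa .
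\end{equation}
This inequality is trivial if $u\equiv0$.

Now let $u$ be as in the theorem, and assume that $f\in C^\infty(\R)$ and $u\in C^\infty(\overline B_1)$. We apply Simon's absorption argument~\cite{Simon}. Let $j:=(n+2)\kappa+2-n>0$. If $B_{8\rho}(y)\subset B_1$, then \eqref{absorb} for $u(y+\rho\,\cdot)$ and $\rho^2f$ gives
$$
\rho^j\cN(B_{\rho/4}(y))\leq\delta\rho^j\cN(B_{4\rho}(y))+C_\delta\|u\|_{L^1(B_1)}^\kappa .
$$
The number $M:=\sup\{R^j\cN(B_R(x)):B_{2R}(x)\subset B_1\}$ is finite. Each ball $B_R(x)$ in this supremum is covered by a dimensional number of balls $B_{\rho/4}(y)$ with $y\in B_R(x)$ and $\rho=R/8$. By subadditivity, $M\leq C\delta M+CC_\delta\|u\|^\kappa_{L^1(B_1)}$. Choosing $\delta$ small, we obtain \eqref{capest}.

In the general case, fix $\rho<1$. The first Dirichlet eigenvalue of $-\Delta-f'(u)$ in $B_\rho$ is positive, by \eqref{semi} and its strict monotonicity with respect to the domain. Let $f_i$ be mollifications of $f$. They are nonnegative and nondecreasing, and $f_i\to f$ in $C^1_{\rm loc}$. For large $i$, the implicit function theorem in $C(\overline B_\rho)$ gives solutions of $-\Delta u_i=f_i(u_i)$ in $B_\rho$, with $u_i=u$ on $\partial B_\rho$, that converge uniformly to $u$. These solutions are smooth in $B_\rho$, and they are semi-stable for large $i$. We apply the smooth case to $u_i$ in $B_{\rho^2}$. Any compact subset of $\{f(u)>t\}\cap B_{\rho^2/2}$ lies in $\{f_i(u_i)>t\}$ for large $i$. Letting $i\to\infty$ and then $\rho\uparrow1$ proves \eqref{capest}.

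By scaling and covering, \eqref{capest} also holds with $B_{3/4}$ in place of $B_{1/2}$. The Sobolev inequality gives $|U|\leq C\capa(U)^\alpha$ for open sets $U$. Since $\kappa\alpha=r_n$, we get
\begin{equation}\label{weak}
\|f(u)\|_{L^{r_n,\infty}(B_{3/4})}\leq C\|u\|_{L^1(B_1)}.
\end{equation}
In $B_{3/4}$, write $u$ as a harmonic function plus the Newtonian potential of $f(u)\mathbf 1_{B_{3/4}}$. By real interpolation, the Calder\'on--Zygmund and Hardy--Littlewood--Sobolev inequalities hold in weak Lebesgue spaces. The first one gives the bound on $D^2u$. If $n\geq7$, then $r_n<n$ and $1/q_n=1/r_n-1/n$, and the second one gives the bound on $\nabla u$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{theorem}}]
We apply \eqref{weak}, rescaled, to $u_\lambda$ in balls contained in $\Omega$. Since $0\leq u_\lambda\leq u^\star\in L^1(\Omega)$ and $\lambda f(u_\lambda)\uparrow\lambda^\star f(u^\star)$, we obtain $f(u^\star)\in L^{r_n,\infty}_{\rm loc}(\Omega)$. The local statements follow by the linear estimates just used.

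If $\Omega$ is convex, the moving planes method gives constants $\rho_\Omega,C_\Omega>0$ such that
$$
u_\lambda\leq C_\Omega\|u_\lambda\|_{L^1(\Omega)}\quad\textrm{in }\{x\in\Omega:{\rm dist}(x,\partial\Omega)<\rho_\Omega\}
$$
for all $\lambda<\lambda^\star$; see \cite[Proposition~3.2]{Cabre10}. Thus $u^\star$ is bounded near $\partial\Omega$, and $f(u^\star)\in L^{r_n,\infty}(\Omega)$. For $1<p<n$, the solution operator of the Dirichlet problem maps $L^p(\Omega)$ into $W^{2,p}(\Omega)$ and into $W^{1,np/(n-p)}_0(\Omega)$. Real interpolation gives the global statements.

The optimality is shown by the classical examples in $\Omega=B_1$; see \cite{BV97}. For $n=10$ and $f(t)=e^t$ one has $u^\star=-2\log|x|$. For $n\geq11$, let
$$
f(t)=(1+t)^m\ \textrm{ for }t\geq0,\qquad m=\frac{n-2\sqrt{n-1}}{n-2\sqrt{n-1}-4},
$$
and extend $f$ to $t<0$ so that \eqref{hyp} holds. Then $u^\star=|x|^{-2/(m-1)}-1$. In both cases $|\nabla u^\star|$ and $|D^2u^\star|$ are positive multiples of $|x|^{-n/q_n}$ and $|x|^{-n/r_n}$, respectively. Hence $\nabla u^\star\notin L^{q_n}(B_1)$ and $D^2u^\star\notin L^{r_n}(B_1)$.
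\end{proof}

\end{document}
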